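\documentclass{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\He}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A sphericity criterion for strictly pseudoconvex CR manifolds\\ via closed chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a strictly pseudoconvex CR manifold of any dimension is locally spherical if and only if its small chains are closed, and we classify the manifolds all of whose chains are closed. In $\C^2$, no short chain near a non-umbilical point bounds a holomorphic disc.
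\end{abstract}

\section*{Introduction}

On a strictly pseudoconvex CR manifold $M$, each direction transverse to the complex tangent bundle $T^cM$ is tangent to exactly one \emph{chain} \cite{Cartan,CM}. The chains of the unit sphere $\Sp\subset\C^{n+1}$ are the circles cut out by complex lines. They are therefore traces of Segre varieties, and also boundaries of stationary discs. Faran \cite{Faran} proved that the first property characterizes spherical hypersurfaces. Bertrand, Della Sala and Lamel, who had compared Segre varieties with stationary discs in \cite{BDL1}, proved in \cite{BDL} that a $C^{12}$ strictly pseudoconvex hypersurface in $\C^2$ whose chains bound stationary discs is locally spherical.

Here we show that the discs can be removed from this statement altogether: it is enough that the chains be closed, and this holds in every dimension. Throughout, $M$ is either a smooth strictly pseudoconvex CR manifold of dimension $2n+1\geq 3$, not necessarily embeddable, or a strictly pseudoconvex hypersurface of class $C^8$ in $\C^{n+1}$. A chain is \emph{closed} if it is periodic.

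\begin{theorem}\label{thm:main}
Let $p\in M$ and let $\ell\subset T^c_pM$ be a real line. Then $M$ is spherical near $p$ if and only if $\ell$ has a neighbourhood in $\mathbb P(TM)$ such that every chain with a tangent line in this neighbourhood is closed.
\end{theorem}

No bound on the periods is assumed: the chains may wind many times, and travel far from $p$, before closing up. Boundaries of discs are closed curves, so Theorem~\ref{thm:main} contains the main theorem of \cite{BDL} and extends it to $\C^{n+1}$ and to arbitrary holomorphic discs. The closest earlier result on closedness that we know of is due to Castro and Montgomery \cite{CaMo}, who found both closed and quasi-periodic chains for almost all left-invariant CR structures on $SU(2)$.

If all chains are closed, then $M$ can be determined globally. Let $\He=\C^n\times\R$ be the Heisenberg group. A \emph{vertical translation} is a map $(z,t)\mapsto(z,t+c)$ with $c\neq0$.

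\begin{theorem}\label{thm:global}
Let $M$ be connected. All chains of $M$ are closed if and only if $M$ is CR equivalent to one of the following:
\begin{enumerate}[(i)]
\item $\Sp/\Gamma$, where $\Gamma\subset U(n+1)$ is finite and acts freely;
\item $\He/\Gamma$, where $\Gamma\subset\He\rtimes U(n)$ is discrete, acts freely, and contains a vertical translation.
\end{enumerate}
\end{theorem}

The proof in \cite{BDL} is pointwise: a point is umbilical if a certain one-parameter family of chains shrinking to it bounds stationary discs. This statement can be sharpened as well. Any sequence of chains will do, and stationarity is not needed.

\begin{theorem}\label{thm:point}
Let $M\subset\C^2$ be a strictly pseudoconvex hypersurface of class $C^8$. Suppose that there is a sequence of closed chains converging to $p\in M$, with lengths tending to $0$, each of which bounds a holomorphic disc. Then $p$ is umbilical.
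\end{theorem}

As in \cite{BDL}, we study chains which are close to circles of small radius $s$. For Theorem~\ref{thm:main} there are no moment conditions to exploit, and we use instead the monodromy of the Jacobi equation. If $n\geq2$, the Chern--Moser tensor obstructs closedness at order $s^2$. If $n=1$, the obstruction we use is the squared modulus of Cartan's tensor, at order $s^8$. Rigidity results in the same spirit are known for small orbits of magnetic flows on surfaces \cite{AB,AL}.

We also need to control the periods. For geodesics this is Wadsley's theorem \cite{Wadsley}, but chains come from light rays \cite{Fef}, and that theorem can fail in the presence of lightlike geodesics \cite{MS}. It does fail for chains: on $\{|w|^2e^{|z|^2}=1\}\cong\He/\mathbb Z$ all chains are closed, and their lengths are not locally bounded. We prove a substitute in which the number of conjugate points plays the role of length. This step uses the positivity of the Levi form, and we do not treat indefinite Levi forms.

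Section~\ref{sec:prelim} recalls the canonical connection, and Section~\ref{sec:jacobi} studies the Jacobi equation. Theorems~\ref{thm:main}, \ref{thm:global} and~\ref{thm:point} are proved in Sections~\ref{sec:proof}, \ref{sec:global} and~\ref{sec:discs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The canonical connection}

Let $G=PU(n+1,1)$ be the projective unitary group of the form $|z|^2-2\imag(\bar z_0z_\infty)$ on $\C\oplus\C^n\oplus\C$, and let $P$ be the stabilizer of $[1:0:0]$, so that $\Sp=G/P$. Modulo imaginary multiples of the identity, the elements of the Lie algebra $\g$ are the matrices
\begin{equation}\label{e:g}
\begin{pmatrix} r&-ib^*&\beta\\ a&B&b\\ \alpha&ia^*&-r\end{pmatrix},
\qquad \alpha,\beta,r\in\R,\quad a,b\in\C^n,\quad B\in\mathfrak u(n).
\end{equation}
The entries $\alpha$, $a$, $(r,B)$, $b$, $\beta$ define the grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, and $\mathfrak p=\g_0\oplus\g_1\oplus\g_2$. We write $e\in\g_{-2}$ for the element with $\alpha=1$, and $\hat a\in\g_{-1}$, $b^\vee\in\g_1$ for the elements with entries $a$ and $b$. We identify $\mathfrak{su}(n)$ with the subspace of $\g_0$ where $r=\Tr B=0$.

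The following is the solution of the equivalence problem; see also \cite[\S4.2.4]{CS}. Our matrix conventions differ from those of \cite{CM} by a transposition and constant factors.

\begin{theorem}[Cartan \cite{Cartan}, Chern--Moser {\cite[\S\S4--5]{CM}}]\label{thm:CM}
There are a principal $P$-bundle $Y\to M$ and a $\g$-valued form $\pi$ on $Y$ such that each $\pi_u\colon T_uY\to\g$ is an isomorphism, $\pi_u^{-1}(\g_{-1})$ projects onto the complex tangent space, and
\begin{equation}\label{e:gauge}
\pi\bigl((ug)'\bigr)=\Ad(g^{-1})\pi(u')+g^{-1}g'
\end{equation}
for curves $u$ in $Y$ and $g$ in $P$. The curvature $d\pi+\frac12[\pi,\pi]$ is given, in the frame $\pi$, by alternating maps $\kappa_u\colon\g/\mathfrak p\times\g/\mathfrak p\to\g$ with
\begin{equation}\label{e:equiv}
\kappa_{ug}(\xi,\eta)=\Ad(g^{-1})\,\kappa_u(\Ad(g)\xi,\Ad(g)\eta),\qquad g\in P.
\end{equation}
Moreover:
\begin{enumerate}[(a)]
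\item $\kappa$ takes values in $\mathfrak{su}(n)\oplus\g_1\oplus\g_2$.
\item If $n\geq2$, the $\mathfrak{su}(n)$-component of $\kappa_u(\hat a_1,\hat a_2)$ is $S_u(a_1,\bar a_2)-S_u(a_2,\bar a_1)$. Here the matrices $S_u(a_1,\bar a_2)$ are trace-free, and $a_4^*S_u(a_1,\bar a_2)a_3$ is linear and symmetric in $a_1,a_3$ and antilinear and symmetric in $a_2,a_4$.
\item If $n=1$, then $\kappa_u(\hat a_1,\hat a_2)=0$ and $\kappa_u(e,\hat a)\equiv(Q_u\bar a)^\vee \bmod \g_2$, with $Q_u\in\C$.
\item $M$ is spherical near $p$ if and only if $S$ (respectively $Q$) vanishes over a neighbourhood of $p$.
\end{enumerate}
\end{theorem}

A point over which $S$ (respectively $Q$) vanishes is called \emph{umbilical}. For a hypersurface of class $C^k$, the construction starts from a $C^{k-2}$ coframe and $C^{k-3}$ connection forms, and then makes three normalizations, each of which costs one derivative. Under our assumptions $\pi$ is therefore of class $C^2$, which suffices for what follows.

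\subsection{Chains}

Write $\g=\mathfrak l\oplus\mathfrak m$, where $\mathfrak l=\{a=b=0\}=\mathfrak{sl}_2(\R)\oplus\mathfrak u(n)$ and $\mathfrak m=\g_{-1}\oplus\g_1$. The group $L$ corresponding to $\mathfrak l$ consists of the pairs $(\Lambda,U)\in SL_2(\R)\times U(n)$ modulo $(-I,-I)$, with $\Lambda$ acting on $(z_0,z_\infty)$ and $U$ on $z$. If we regard $(a,b)\in\mathfrak m$ as an $n\times2$ matrix, then
\begin{equation}\label{e:adm}
\Ad(\Lambda,U)(a,b)=U(a,b)\Lambda^{-1}.
\end{equation}
Each element of $K=L\cap P$ has a unique representative in which $\Lambda$ is upper triangular with positive diagonal, and we always use this one.

The group $K$ is the stabilizer in $P$ of the line $\R e\subset\g/\mathfrak p$. Hence $\cC=Y/K$ is the bundle of tangent lines transverse to $T^cM$. It is orientable, since $Y$ is parallelizable and $K$ is connected. The distribution $\pi^{-1}(\mathfrak l)$ descends to a line field on $\cC$, oriented by $\alpha>0$. Chains are the projections to $M$ of its leaves \cite{CM}. We fix a complete $C^1$ vector field which spans it positively, and denote its flow by $\phi$. A chain is closed when the corresponding orbit of $\phi$ is periodic.

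Let $X\in\mathfrak l$ be the element whose only nonzero entries are $\alpha=1$ and $\beta=-1$. For $u\in Y$ we denote by $u(t)$ the maximal solution of
\[
\pi(u'(t))=X,\qquad u(0)=u .
\]
Up to reparametrization, $u(t)K$ is the whole orbit of $uK$. Indeed, let $w$ be any lift of this orbit starting at $u$. Solve $g^{-1}g'=\pi(w')$ in $L$ with $g(0)=1$, and write $g=\exp(tX)k$ with $k\in K$ by the Iwasawa decomposition. By \eqref{e:gauge}, $wk^{-1}$ is the curve $u(t)$.

\section{The Jacobi equation of a chain}\label{sec:jacobi}

\subsection{Jacobi fields and monodromy}

Let $u_\epsilon$ be a curve in $Y$ and put $\xi(t)=\pi(\partial_\epsilon u_\epsilon(t))$. By the definition of the curvature,
\begin{equation}\label{e:var}
\xi'+[X,\xi]=\kappa_{u(t)}(e,\hat a),
\end{equation}
where $(a,b)$ is the $\mathfrak m$-component of $\xi$. Let $\cR_ua$ be the $b$-entry of $\kappa_u(e,\hat a)$; it is $\R$-linear in $a$. By \eqref{e:adm} and Theorem~\ref{thm:CM}(a), the $\mathfrak m$-component of \eqref{e:var} says that $b=a'$ and
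\begin{equation}\label{e:jacobi}
a''+a=\cR_{u(t)}a .
\end{equation}
We call this the \emph{Jacobi equation}. Let $\chi$ be the linear form on $\g$ which sends \eqref{e:g} to $\Tr B$. It is invariant under $\Ad(L)$.

\begin{lemma}\label{lem:sym}
The function $\chi(\xi(t))$ is constant, and $\cR_u$ is symmetric for the Euclidean scalar product on $\C^n=\R^{2n}$.
\end{lemma}

\begin{proof}
The form $\chi$ vanishes on the values of $\kappa$ and on $[X,\g]\subset\mathfrak{sl}_2(\R)\oplus\mathfrak m$, so the first claim follows from \eqref{e:var}. Thus the flow $u\mapsto u(t)$ preserves $\chi\circ\pi$. It then also preserves
\[
d(\chi\circ\pi)(\xi_1,\xi_2)=-\chi([\xi_1,\xi_2])=(n+2)\,i\real(b_2^*a_1-b_1^*a_2).
\]
Differentiating the right-hand side along two solutions of \eqref{e:jacobi} gives the second claim.
\end{proof}

A \emph{period function} is a continuous positive function $T$ on an open set such that $\phi_{T(x)}(x)=x$. Let $y$ be a point with least period $\per(y)$, and let $h$ be the first return map of a transversal at $y$. There is a period function near $y$ with $T(y)=m\per(y)$ if and only if $h^m=\id$ near $y$. Being a return time, a period function is of class $C^1$. Over its domain we can therefore write
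\begin{equation}\label{e:hol}
u(T_u)=u\,k_u,\qquad k_u=(\Lambda_u,U_u)\in K,
\end{equation}
where $T_u$ is the period measured in the parameter $t$, and $T_u$ and $k_u$ are $C^1$ in $u$.

\begin{lemma}\label{lem:hol}
In this situation every solution of \eqref{e:jacobi} satisfies
\begin{equation}\label{e:mono}
\bigl(a(T_u),a'(T_u)\bigr)=U_u^{-1}\bigl(a(0),a'(0)\bigr)\Lambda_u .
\end{equation}
In particular, $a(0)=0$ implies $a(T_u)=0$. Furthermore, $\det U_u$ is locally constant.
\end{lemma}

\begin{proof}
Differentiating \eqref{e:hol} along an arbitrary curve $u_\epsilon$ gives
\[
\xi(T_u)+(\partial_\epsilon T_u)X=\Ad(k_u^{-1})\xi(0)+k_u^{-1}\partial_\epsilon k_u .
\]
The $\mathfrak m$-component is \eqref{e:mono}, and the second claim follows because $\Lambda_u$ is upper triangular. Applying $\chi$ and Lemma~\ref{lem:sym}, we get $\Tr(U_u^{-1}\partial_\epsilon U_u)=0$.
\end{proof}

The last assertion is the counterpart of the constancy of length in a family of closed geodesics; compare the variational description of chains in \cite{CMMM}.

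\subsection{Small chains}

Let $\delta_s=\diag(s^{-1},I,s)\in P$, so that $\Ad(\delta_s)=s^{-j}$ on $\g_j$. For $u\in Y$, $s>0$ and $v\in\C^n$ with $|v|^2=2$, we set
\[
u_s=u\,\delta_s\exp(v^\vee).
\]
Since $\Ad(\delta_s\exp v^\vee)e\equiv s\hat v+s^2e \bmod \mathfrak p$, the line $u_sK\in\cC$ is spanned by the projection of $\pi_u^{-1}(\hat v+se)$. It approaches $T^cM$ as $s\to0$. Let $V_t\in U(n)$ be multiplication by $e^{3it}$ on $\C v$ and by $e^{it}$ on $v^\perp$.

\begin{lemma}\label{lem:small}
Fix a compact interval. For small $s$ the curve $u_s(t)$ is defined on it, and the following hold as $s\to0$, uniformly in $t$ and $v$ and locally uniformly in $u$.
\begin{enumerate}[(i)]
\item If $n=1$, then $\cR_{u_s(t)}a=q_s(t)\bar a$ with $q_s(t)=s^4Q_ue^{-6it}+o(s^4)$.
\item If $n\geq2$, then $\cR_{u_s(t)}=O(s^2)$, and its $\C$-linear part is $-s^2V_t^{-1}S_u(v,\bar v)V_t+o(s^2)$.
\end{enumerate}
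\end{lemma}

\begin{proof}
Put $\omega=e^{it}\sin t$. Multiplying out, one checks that
\[
\exp(v^\vee)\exp(tX)=
\begin{pmatrix} e^{-it}&-iv^*&-ie^{-it}\\ v\sin t&I&v\cos t\\ \sin t&0&\cos t\end{pmatrix}
=e^{-it}g_-(t)g_+(t),
\]
where
\[
g_-=\begin{pmatrix}1&0&0\\ \omega v&I&0\\ \omega&i\bar\omega v^*&1\end{pmatrix}\in\exp(\g_{-2}\oplus\g_{-1}),\qquad
g_+=\diag(1,V_t,1)\exp\bigl((e^{-it}v)^\vee\bigr)\in P .
\]
The scalar factor $e^{-it}$ is trivial in $G$. Let $w_s$ solve
\[
\pi(w_s')=\Ad(\delta_s)(g_-^{-1}g_-'),\qquad w_s(0)=u .
\]
The right-hand side is $O(s)$. Hence, for small $s$, the curve $w_s$ exists on the given interval, and it converges uniformly to $u$. By \eqref{e:gauge},
\[
u_s(t)=w_s(t)\,\delta_s\,g_+(t).
\]

By \eqref{e:equiv}, right translation by $\delta_s$ multiplies the component $\g_i\times\g_j\to\g_k$ of $\kappa$ by $s^{k-i-j}$. The lowest exponent is $m=4$ if $n=1$ and $m=2$ if $n\geq2$. It occurs only for the component $\kappa^0$ given by $Q$, respectively $S$. Thus $\kappa_{w_s(t)\delta_s}=s^m\kappa_u^0+o(s^m)$. Modulo $\mathfrak p$ we have $\Ad(g_+)e\equiv e+\widehat{e^{2it}v}$ and $\Ad(g_+)\hat a\equiv\widehat{V_ta}$. So $s^{-m}\cR_{u_s(t)}a$ converges to the $b$-entry of
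\[
\Ad(g_+^{-1})\,\kappa^0_u\bigl(e+\widehat{e^{2it}v},\widehat{V_ta}\bigr).
\]
If $n=1$, this entry is $V_t^{-1}Q_u\overline{V_ta}=Q_ue^{-6it}\bar a$. If $n\geq2$, it is $e^{2it}V_t^{-1}Bv$, where
\[
B=e^{2it}S_u(v,\overline{V_ta})-e^{-2it}S_u(V_ta,\bar v).
\]
The part which is $\C$-linear in $a$ is $-V_t^{-1}S_u(V_ta,\bar v)v=-V_t^{-1}S_u(v,\bar v)V_ta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first show that the chains in Theorem~\ref{thm:main} close up after a fixed number of turns. We then compare Lemmas~\ref{lem:hol} and~\ref{lem:small}.

\subsection{Control of the periods}

We say that $u(T)K$ is \emph{conjugate} to $uK$, with multiplicity $m\geq1$, if the solutions of \eqref{e:jacobi} with $a(0)=a(T)=0$ form a space of real dimension $m$. Clearly $m\leq2n$. The notion does not depend on the lift $u$. Indeed, \eqref{e:jacobi} is the linearization of $\phi$ modulo the flow direction, and $\{a=0\}$ corresponds to the tangent space of the fibre of $\cC\to M$.

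\begin{lemma}\label{lem:period}
Let $N\subset\cC$ be a connected open set which is a union of periodic orbits, each containing a pair of conjugate points. Then for every $j\geq1$ the time $t_j(x)$ of the $j$-th point conjugate to $x$, counted with multiplicity, is finite and continuous on $N$. For some $j$, the function $t_j$ is a period function on all of $N$.
\end{lemma}

The use of Baire's theorem in the last step follows the proof of Wadsley's theorem; see \cite{Wadsley} and Epstein's appendix to \cite{Besse}.

\begin{proof}
\emph{Step 1: conjugate times.} By Lemma~\ref{lem:sym}, the operator $-\partial_t^2-1+\cR_{u(t)}$ on $[0,T]$ with Dirichlet conditions is self-adjoint. Its $j$-th eigenvalue $\lambda_j(u,T)$ is continuous, strictly decreasing in $T$, and positive for small $T$. The $j$-th conjugate point occurs at the zero of $\lambda_j(u,\cdot)$; this is the Morse index theorem. If an interval contains a conjugate pair in its interior, the quadratic form of the operator is negative on some function supported there. By periodicity, every forward orbit in $N$ contains infinitely many disjoint intervals of this kind. So each $\lambda_j$ becomes negative, and $t_j$ is finite and continuous.

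Let $T$ be a period function near $y$. By Lemma~\ref{lem:hol}, the set $\{j:t_j(x)=T(x)\}$ has exactly $2n$ elements. For $x$ near $y$ it is contained in $\{j:t_j(y)=T(y)\}$, so the two sets agree. In other words:
\begin{equation}\label{e:star}
T(y)=t_j(y)\text{ for some }j,\text{ and for every such $j$ we have }T=t_j\text{ near }y.
\end{equation}
Let $N_j$ be the interior of the closed set $\{x\in N:\phi_{t_j(x)}(x)=x\}$, and let $N_*=\bigcup_j N_j$. By \eqref{e:star}, $y\in N_*$ if and only if the germ of the first return map at $y$ has finite order.

\emph{Step 2: two observations.}

(A) Let $h$ be a $C^1$ germ with $h(y)=y$ and $dh(y)=I$, and let $m\geq1$. Then near $y$, every fixed point of $h^m$ is fixed by $h$. Indeed, the Lipschitz constant of $f=h-\id$ tends to $0$ on shrinking neighbourhoods of $y$. Hence
\[
h^m(z)-z=\sum_{i=0}^{m-1}f(h^i(z))=mf(z)+o(|f(z)|)\qquad(z\to y).
\]

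(B) Let $y\in N$ lie in the closure of $N_j$, and let $h$ be the first return map of a transversal $D$ at $y$. Then $t_j(y)=m\per(y)$ for an integer $m$. By continuity of $t_j$, the map $h^m$ fixes the projection to $D$ of every point of $N_j$ near $y$. These projections form an open set whose closure contains $y$, so $dh(y)^m=I$.

\emph{Step 3: $N_j$ is closed in $N_*$.} Suppose in (B) that $y\in N_*$. Then $h^m$ has finite order and its differential at $y$ is $I$, so $h^m=\id$ near $y$ by (A). By \eqref{e:star}, $y\in N_j$. Consequently every connected subset of $N_*$ lies in a single $N_j$, and it remains to prove that the closed set $\cB=N\setminus N_*$ is empty.

\emph{Step 4: $\cB$ is empty.} Assume that it is not. The function $\per$ is lower semicontinuous, so by Baire's theorem $\per|_\cB$ is continuous at some $x\in\cB$. Let $D$ be a small transversal ball at $x$, with first return map $h$. By the choice of $x$, every $y\in\cB\cap D$ is fixed by $h$, and the germ of $h$ at $y$ is the first return map at $y$. We shall show that $h=\id$ on each component $W$ of $D\setminus\cB$. Then $h=\id$ on $D$, which contradicts $x\in\cB$.

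By Step 3, $W\subset N_j$ for some $j$. Choose a boundary point $y$ of $W$ in $D$; it lies in $\cB$. By (B), there is $m$ such that $h^m=\id$ on $W$ near $y$, and $dh(y)^m=I$.

Suppose that $dh(y)\neq I$. This map has finite order, and it has positive determinant because $\cC$ is orientable. So $dh(y)-I$ has rank at least $2$. Near $y$, the fixed points of $h$, and in particular the points of $\cB\cap D$, then lie in a $C^1$ submanifold $Z$ of codimension $2$. For a suitable small neighbourhood $D'$ of $y$, the set $D'\setminus Z$ is connected, avoids $\cB$ and meets $W$. Hence it lies in $W$. By density $h^m=\id$ on $D'$, contradicting $y\in\cB$.

Thus $dh(y)=I$, and by (A) we have $h=\id$ on $W$ near $y$. So the interior $W_0$ of the set of fixed points of $h$ in $W$ is not empty. At a limit point $z\in W$ of $W_0$ we have $h(z)=z$ and $dh(z)=I$, and the germ of $h$ has finite order because $z\in N_*$. By (A), $z\in W_0$. Hence $W_0=W$.
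\end{proof}

\subsection{Enforcing closedness}

We now prove Theorem~\ref{thm:main}. A complex line which is almost tangent to $\Sp$ meets it in a small circle. So the condition is necessary.

Conversely, assume that it holds, and let $\sigma$ be a section of $Y$ near $p$. Choose $v_0$ with $|v_0|^2=2$ such that $\pi_{\sigma(p)}^{-1}(\hat v_0)$ projects into $\ell$. The map
\[
(p',v,s)\longmapsto \sigma(p')\,\delta_s\exp(v^\vee)K
\]
is a homeomorphism onto an open subset of $\cC$. Restrict it to $0<s<s_0$ and to $(p',v)$ in a small connected neighbourhood of $(p,v_0)$, and let $N$ be the union of the orbits which meet its image. Then $N$ is open and connected, and its orbits are periodic by assumption. By Lemma~\ref{lem:small}, $\lambda_1(u_s,4)$ is close to $\pi^2/16-1<0$, so each of these orbits contains a conjugate pair. By Lemma~\ref{lem:period}, some $t_j$ is a period function on $N$.

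Fix $u=\sigma(p')$ and $v$, and write $T_s$ and $(\Lambda_s,U_s)$ for the data \eqref{e:hol} at $u_s$. The number $T_s$ is the $j$-th conjugate time of an equation which converges to $a''+a=0$. Therefore
\begin{equation}\label{e:Ts}
T_s\to k\pi\quad\text{as }s\to0,\qquad k=\lceil j/(2n)\rceil\geq1 .
\end{equation}

\medskip\noindent\emph{The case $n\geq2$.}
Let $A(t)$ be the $\R$-linear map sending $a'(0)$ to $a(t)$, for the solutions of \eqref{e:jacobi} along $u_s(t)$ with $a(0)=0$. Then $A(t)=(\sin t)I+O(s^2)$, and Lemma~\ref{lem:hol} gives
\[
0=A(T_s)=(\sin T_s)I+\int_0^{T_s}\sin(T_s-t)\,\cR_{u_s(t)}A(t)\,dt .
\]
Taking $\C$-linear parts and using Lemma~\ref{lem:small}(ii) and \eqref{e:Ts}, we obtain
\[
0=(\sin T_s)I+(-1)^ks^2E+o(s^2),\qquad E=\int_0^{k\pi}\sin^2t\;V_t^{-1}S_u(v,\bar v)V_t\,dt .
\]
So $E$ is a limit of scalar matrices. It is also trace-free, and hence $E=0$. As $V_tv=e^{3it}v$, we conclude that
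\[
0=v^*Ev=\frac{k\pi}{2}\,v^*S_u(v,\bar v)v .
\]
This holds for $v$ in an open subset of the sphere $|v|^2=2$. The right-hand side is a homogeneous polynomial, so it vanishes for all $v$. By the symmetries of $S_u$, it follows that $S_u=0$.

\medskip\noindent\emph{The case $n=1$.}
The Jacobi equation is now $a''+a=q_s\bar a$. For $c\in\C$, its solution with initial data $c(1,\pm i)$ is $cA_\pm+\bar cB_\pm$, where
\[
A_\pm''+A_\pm=q_s\overline{B_\pm},\qquad B_\pm''+B_\pm=q_s\overline{A_\pm},
\]
and $A_\pm$ and $B_\pm$ have initial data $(1,\pm i)$ and $(0,0)$. Consider the Wronskian $\mathcal W=A_+A_-'-A_-A_+'$, for which $\mathcal W(0)=-2i$. The monodromy \eqref{e:mono} is $\C$-linear, so $(A_\pm,A_\pm')(T_s)=U_s^{-1}(1,\pm i)\Lambda_s$. Since $\det\Lambda_s=1$, we get
\begin{equation}\label{e:W1}
\mathcal W(T_s)=-2i\,U_s^{-2}.
\end{equation}
By Lemma~\ref{lem:hol}, this number does not depend on $s$.

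On the other hand, Lemma~\ref{lem:small}(i) gives $A_\pm=e^{\pm it}+O(s^8)$, and then
\[
B_+=s^4\Bigl(-\frac{Q_u}{48}e^{-7it}+h_+\Bigr)+o(s^4),\qquad
B_-=s^4\Bigl(-\frac{Q_u}{24}e^{-5it}+h_-\Bigr)+o(s^4),
\]
where $h_\pm$ are fixed linear combinations of $e^{it}$ and $e^{-it}$. Hence
\[
\mathcal W'=q_s\bigl(A_+\overline{B_-}-A_-\overline{B_+}\bigr)
=s^8\Bigl(-\frac{|Q_u|^2}{48}+c_1e^{-4it}+c_2e^{-6it}+c_3e^{-8it}\Bigr)+o(s^8)
\]
with constants $c_1,c_2,c_3$. The exponentials have integral zero over $[0,k\pi]$, so by \eqref{e:Ts},
\begin{equation}\label{e:W2}
\mathcal W(T_s)=-2i-\frac{k\pi}{48}|Q_u|^2s^8+o(s^8).
\end{equation}
Comparing \eqref{e:W1} with \eqref{e:W2} yields $Q_u=0$.

\medskip
In both cases every point $p'$ near $p$ is umbilical, and Theorem~\ref{thm:main} follows from Theorem~\ref{thm:CM}(d). \qed

\section{Manifolds all of whose chains are closed}\label{sec:global}

We use some standard facts about $\Sp$, for which we refer to \cite{Goldman}. Two distinct points lie on exactly one chain. If we identify the complement of a point $\xi$ with $\He$, the chains through $\xi$ become the vertical lines $\{z\}\times\R$, and the stabilizer of $\xi$ becomes $\He\rtimes(U(n)\times\R_+)$. We say that the corresponding vertical translations are \emph{centred at $\xi$}. An element of $G$ whose powers are unbounded has at most two fixed points in $\Sp$.

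All chains of $\Sp$ and all non-vertical chains of $\He$ are closed. So all chains are closed on the manifolds listed in Theorem~\ref{thm:global}.

Conversely, assume that all chains of $M$ are closed. By Theorem~\ref{thm:main}, $M$ is locally spherical. On the universal cover we therefore have a local CR diffeomorphism $\dev\colon\widetilde M\to\Sp$, equivariant for a homomorphism $\rho$ from the countable deck group $\Gamma$ to $G$. Each chain of $\widetilde M$ develops into a chain $C$ of $\Sp$, and covers an open interval $J$ of the universal cover $\widetilde C$. We call it \emph{incomplete} if $J\neq\widetilde C$.

\begin{lemma}\label{lem:generic}
There is a point $x\in\widetilde M$ such that every incomplete chain through $x$ develops bijectively onto $C\setminus\{\xi\}$, where $\xi$ is the centre of a vertical translation belonging to $\rho(\Gamma)$.
\end{lemma}

\begin{proof}
Consider any incomplete chain. Since it is closed in $M$, some $g\in\rho(\Gamma)$ preserves $C$ and has a lift to $\widetilde C$ which preserves $J$ and has no fixed point in $J$. This lift fixes each finite endpoint of $J$, and it commutes with the deck transformations of $\widetilde C$. So $g|_C$ is a hyperbolic or parabolic M\"obius map, and $J$ projects bijectively onto a component of the complement of its fixed points. In particular the powers of $g$ are unbounded, and $C$ passes through one of the at most two fixed points $\xi$ of $g$.

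Only countably many pairs $(g,\xi)$ arise in this way. With $\xi$ at infinity, $g$ acts on the space $\C^n$ of vertical lines by an affine map, which is the identity only if $g$ is a vertical translation centred at $\xi$. For every other pair, the $g$-invariant chains through $\xi$ fill a nowhere dense subset of $\Sp$. By Baire's theorem we can choose $x$ with $\dev(x)$ outside all these sets. A vertical translation fixes only its centre, so $x$ has the required property.
\end{proof}

Fix such an $x$, and let $F\subset\Sp$ be the countable set of the endpoints $\xi$ of the incomplete chains through $x$.

\begin{lemma}\label{lem:dev}
The set $F$ is compact, and $\dev$ is a diffeomorphism of $\widetilde M$ onto $\Sp\setminus F$.
\end{lemma}

\begin{proof}
Place $\dev(x)$ at infinity. Then $F=\{(z,t_z):z\in\Sigma\}$ for a countable set $\Sigma\subset\C^n$. Lift through $\dev$, starting at $x$, the vertical ray which comes from infinity and reaches $(z,t)$ from below, respectively from above. The existence of a lift is an open condition, and its endpoint depends continuously on the path. We thus obtain continuous sections $\sigma_\pm$ of $\dev$ over the open sets
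\[
\Omega_\pm=\He\setminus\{(z,t):z\in\Sigma,\ \pm(t-t_z)\geq0\}.
\]
Let $\sigma_\infty$ be the local inverse of $\dev$ at $x$, defined outside a box $\{|z|\leq R,\ |t|\leq R\}$. At each finite point of its domain it agrees with $\sigma_+$ or with $\sigma_-$, and it agrees with both if $|z|>R$. The set $\Omega_+\cap\Omega_-=(\C^n\setminus\Sigma)\times\R$ is connected, so $\sigma_+=\sigma_-$ there. Hence $\Sp\setminus F$ is open, and the three sections define a single section $\sigma$ over it.

The image of $\sigma$ is open. Let $y$ be a point of its closure, and let $\sigma_y$ be the local inverse of $\dev$ at $y$, defined on a ball $O$. As $O\setminus F$ is connected, $\sigma_y=\sigma$ on $O\setminus F$. If $\dev(y)$ belonged to $F$, then $\sigma_y$ would continue an incomplete chain beyond its endpoint, which is impossible. So $y=\sigma(\dev(y))$. The image of $\sigma$ is thus also closed, and equals $\widetilde M$.
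\end{proof}

We can now regard $\Gamma$ as a subgroup of $G$ acting freely and properly on $\Sp\setminus F$. If $F$ is empty, $\Gamma$ is finite. It then fixes a point of the ball, and is conjugate to a subgroup of $U(n+1)$.

Otherwise the countable compact set $F$ has an isolated point $\xi$, which is the centre of a vertical translation $g\in\Gamma$. For every $\xi'\neq\xi$ the points $g^m\xi'$ are different from $\xi$ and converge to $\xi$. Since $F$ is invariant under $g$, this forces $F=\{\xi\}$, so that $\widetilde M\cong\He$. An element of $\He\rtimes(U(n)\times\R_+)$ with nontrivial dilation factor has a fixed point in $\He$, by the contraction principle. Hence $\Gamma\subset\He\rtimes U(n)$, and Theorem~\ref{thm:global} is proved. \qed

\section{Chains bounding holomorphic discs in $\C^2$}\label{sec:discs}

A closed chain bounds a holomorphic disc if, traversed one or more times, it is a reparametrization of the boundary values of a map which is holomorphic on the unit disc and continuous on its closure. The boundary curve being rectifiable, Cauchy's theorem then shows that every polynomial holomorphic $1$-form has integral zero over the chain. To prove Theorem~\ref{thm:point} we compute one such integral. As in \cite{BDL}, we use Fefferman's Hamiltonian.

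\subsection{The model case}

Consider a rigid hypersurface $2\real w=F(z,\bar z)$, and put $d=F_{z\bar z}$ and $k=d^{-1}(\log d)_{z\bar z}$. Its Fefferman Hamiltonian \cite{Fef} is computed in \cite[\S2.1]{BDL}. After completing the square, it reads
\[
H=2p_0p_1-\frac1{3d}\bigl|p_z+i(p_1F+p_0\log d)_{\bar z}\bigr|^2+\frac12kp_0^2 .
\]
Here $p_z=p_{\real z}+ip_{\imag z}$, and the momenta $p_0$ and $p_1$ of the fibre variable and of $\imag w$ are conserved. Chains are the projections of the trajectories with $H=0$. Eliminating $p_z$ from Hamilton's equations gives
\begin{equation}\label{e:rigid}
z''+\frac{d_z}{d}\,z'^2=-\frac{4i}{3}(p_1+p_0k)z'+\frac{2p_0^2}{3d}k_{\bar z},\qquad w'=F_zz'+2ip_0 .
\end{equation}
For $F=|z|^2$, the values $p_0=-\frac12$ and $p_1=-\frac34$ give the chain $\gamma_0$ with $z=e^{it}$ and $w=\frac12$.

\begin{lemma}\label{lem:moment}
Let $F=|z|^2+\epsilon f$, where $f=\sum_{j,l\leq4}f_{jl}z^j\bar z^l$ is real. Let $\gamma_\epsilon$ be a smooth family of chains deforming $\gamma_0$, each taken over an arc which tends to one turn of $\gamma_0$. Then
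\[
\int_{\gamma_\epsilon}z^2\,dw=\frac{4\pi i}{3}f_{24}\,\epsilon+o(\epsilon).
\]
\end{lemma}

\begin{proof}
We normalize $p_1=-\frac34$, so that $p_0=-\frac12+O(\epsilon)$, and write $z=e^{it}+\epsilon\zeta+O(\epsilon^2)$. By \eqref{e:rigid},
\begin{align*}
\zeta''-i\zeta'&=e^{2it}f_{zz\bar z}-\tfrac23e^{it}f_{zz\bar z\bar z}+\tfrac16f_{zz\bar z\bar z\bar z}
=\tfrac16\sum j(j-1)\,l(l-3)(l-4)f_{jl}\,e^{i(j-l+1)t},\\
w'&=\epsilon\bigl(ie^{it}\bar\zeta+e^{-it}\zeta'+ie^{it}f_z+\mathrm{const}\bigr)+O(\epsilon^2).
\end{align*}
Only the terms with $j\geq2$ and $l\in\{1,2\}$ contribute to the sum. So $\zeta$ is the sum of $-\frac{4i}3f_{22}te^{it}$ and a linear combination of $1,e^{it},\dots,e^{4it}$, in which $e^{3it}$ has the coefficient $-f_{31}-\frac43f_{42}$. As $f_{22}$ is real, the first term contributes only a constant to $w'$. The coefficient of $\epsilon$ in $w'$ is therefore a trigonometric polynomial, in which $e^{-2it}$ has the coefficient
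\[
i\Bigl(-\overline{f_{31}}-\tfrac43\overline{f_{42}}+f_{13}+2f_{24}\Bigr)=\tfrac{2i}{3}f_{24}.
\]
Multiplying by $z^2=e^{2it}+O(\epsilon)$ and integrating gives the claim.
\end{proof}

\subsection{The general case}

Let $\gamma_\nu$ be the chains in Theorem~\ref{thm:point}, with lengths $L_\nu\to0$, and suppose that $p$ is not umbilical. For a contact form $\theta$ we have $\int_{\gamma_\nu}\theta=O(L_\nu^2)$. So there are points $p_\nu\in\gamma_\nu$ at which the angle between $\gamma_\nu$ and $T^cM$ tends to $0$. By the Chern--Moser normalization \cite{CM} up to weight $6$, a polynomial map which is biholomorphic near $p_\nu$ takes $(M,p_\nu)$ to
\[
2\real w=|z|^2+A_\nu z^2\bar z^4+\bar A_\nu z^4\bar z^2+O(7),
\]
where $z$ has weight $1$ and $\imag w$ has weight $2$. The normalization can be chosen to depend continuously on the base point. Thus the remainder is uniform in $\nu$, and $|A_\nu|$ has a nonzero limit.

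Next we apply a map $(z,w)\mapsto(e^{i\vartheta}z/s,w/s^2)$, with $s=s_\nu\to0$, chosen so that the chain becomes tangent at the origin to the complex line $w=iz$. This line meets the quadric $2\real w=|z|^2$ over the circle $|z+i|=1$, and a Heisenberg translation takes this chain of the quadric to $\gamma_0$. Put $\epsilon=s^4$. After passing to a subsequence, the hypersurface has become
\begin{equation}\label{e:scaled}
2\real w=|z|^2+\epsilon f+o(\epsilon),\qquad f=2\real\bigl(A(z-i)^2(\bar z+i)^4\bigr),\quad A\neq0,
\end{equation}
with the error measured in $C^7$ on compact sets. We have $f_{24}=A$. In the coordinates $(z,\imag w)$, the chain $\gamma_\nu$ has a fixed tangent line $y_0$ in common with $\gamma_0$.

Let $D$ be a small transversal at $y_0$ to the chain flow of the quadric. By Fefferman's description, the chain equation depends smoothly on the $6$-jet of the defining function. The chains of the quadric near $\gamma_0$ are closed and bound holomorphic discs. Hence the chain of \eqref{e:scaled} starting at a point $y\in D$ near $y_0$ returns to $D$ after one turn at $y+O(\epsilon)$, and the integral of $z^2dw$ over this turn is $\epsilon\mu(y)+o(\epsilon)$, uniformly in $y$. The function $\mu$ is continuous and is the same as for $F=|z|^2+\epsilon f$. By Lemma~\ref{lem:moment}, $\mu(y_0)=4\pi iA/3$.

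During its first $1/s$ turns, $\gamma_\nu$ returns to $D$ within $O(s^3)$ of $y_0$. In the original coordinates each of these turns has length at least $cs$, with $c>0$ fixed. Since $L_\nu\to0$, the chain closes after $m_\nu<1/s$ turns. Therefore
\[
\int_{\gamma_\nu}z^2\,dw=m_\nu\,\epsilon\Bigl(\frac{4\pi i}{3}A+o(1)\Bigr)\neq0
\]
for large $\nu$. But $z^2dw$ is a polynomial holomorphic form in the original coordinates, so this integral vanishes. This contradiction proves Theorem~\ref{thm:point}. \qed

\begin{thebibliography}{99}

\bibitem{AB} L.~Asselle and G.~Benedetti, Normal forms for strong magnetic systems on surfaces: trapping regions and rigidity of Zoll systems, arXiv:2003.09141.

\bibitem{AL} L.~Asselle and C.~Lange, On the rigidity of Zoll magnetic systems on surfaces, arXiv:1910.03285.

\bibitem{BDL1} F.~Bertrand, G.~Della Sala and B.~Lamel, Extremal discs and Segre varieties for real-analytic hypersurfaces in $\C^2$, preprint.

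\bibitem{BDL} F.~Bertrand, G.~Della Sala and B.~Lamel, A sphericity criterion for strictly pseudoconvex hypersurfaces in $\C^2$ via invariant curves, \emph{Rev. Mat. Iberoam.} 41 (2025), 113--138. Section numbers refer to arXiv:2501.08842.

\bibitem{Besse} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{CS} A.~\v Cap and J.~Slov\'ak, \emph{Parabolic geometries I}, Amer. Math. Soc., 2009.

\bibitem{Cartan} \'E.~Cartan, Sur la g\'eom\'etrie pseudo-conforme des hypersurfaces de l'espace de deux variables complexes, I, \emph{Ann. Mat. Pura Appl.} 11 (1932), 17--90; II, \emph{Ann. Scuola Norm. Sup. Pisa} (2) 1 (1932), 333--354.

\bibitem{CaMo} A.~L.~Castro and R.~Montgomery, The chains of left-invariant Cauchy--Riemann structures on $SU(2)$, \emph{Pacific J. Math.} 238 (2008), 41--71.

\bibitem{CMMM} J.-H.~Cheng, T.~Marugame, V.~S.~Matveev and R.~Montgomery, Chains in CR geometry as geodesics of a Kropina metric, arXiv:1806.01877.

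\bibitem{CM} S.~S.~Chern and J.~K.~Moser, Real hypersurfaces in complex manifolds, \emph{Acta Math.} 133 (1974), 219--271.

\bibitem{Faran} J.~J.~Faran, Lewy's curves and chains on real hypersurfaces, \emph{Trans. Amer. Math. Soc.} 265 (1981), 97--109.

\bibitem{Fef} C.~Fefferman, Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains, \emph{Ann. of Math.} 103 (1976), 395--416; correction, 104 (1976), 393--394.

\bibitem{Goldman} W.~M.~Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

\bibitem{MS} P.~Mounoud and S.~Suhr, Pseudo-Riemannian geodesic foliations by circles, arXiv:1112.5652.

\bibitem{Wadsley} A.~W.~Wadsley, Geodesic foliations by circles, \emph{J. Differential Geom.} 10 (1975), 541--549.

\end{thebibliography}

\end{document}
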